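\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\dd}{\partial}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Po}{\operatorname{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Main Theorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}
\title[Generic level algebras]{Poincar\'e series of modules\\ over generic level algebras}
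\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring is good if the Poincar\'e series of its finitely generated modules are rational functions with a common denominator, and bad otherwise. Generic Artinian level algebras are known to be good when they are Gorenstein, or have odd socle degree at least $5$. We prove that in characteristic zero generic level algebras can be bad, and we find the exact type at which this begins. Let the embedding dimension $e$ be large and let $c$ be the type. In socle degree $2$, with $c\le e^2/16$, a generic algebra is bad if and only if $c\ge e$. In socle degree $3$, with $c\le e/16$, it is bad if and only if it is not Gorenstein. We also prove that generic level algebras of even socle degree $s\ge 4$ are good when $e\ge 2cs$. This decides whether a generic level algebra is good for every socle degree and every type, in all large embedding dimensions.
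\end{abstract}

\maketitle

\section*{Introduction}

The {\it Poincar\'e series} of a finitely generated module $M$ over a commutative local ring $R$ with residue field $k$ is
$$
\Po^R_M(z)=\sum_{i\ge 0}\rank_k\Tor_i^R(M,k)\,z^i\,.
$$
In the terminology of Roos \cite{Roos}, the ring $R$ is {\it good} if there is a non-zero polynomial $d(z)$ such that $d(z)\Po^R_M(z)$ is a polynomial for every $M$, and it is {\it bad} if there is none. Anick \cite{Anick} found a ring for which $\Po^R_k(z)$ is irrational, and Roos found bad Koszul algebras. Their examples are defined by very special equations. Peeva asked what happens generically, see \cite{MP}, and Rossi and \c Sega \cite{RS} asked, more specifically, whether the generic member of a family of Artinian rings is good or bad.

A natural family is that of the Artinian {\it level} algebras of embedding dimension $e$, socle degree $s$ and type $c$. These are the standard graded algebras on $e$ generators whose socle has rank $c$ and lies in degree $s$. For this family the answers obtained so far have been positive. Rossi and \c Sega proved that a generic algebra is good when $c=1$; for $s=3$ their argument rests on \cite{CRV} and \cite{HS}. Kustin, \c Sega and Vraciu \cite{KSV} proved the same for every $c$ when $s\ge 5$ is odd. Avramov, Iyengar and \c Sega \cite{AIS}, using work of Conca \cite{Conca}, had settled the case $s=2$, $c<e$. For a recent positive result on a different family, see \cite{Diethorn}. Socle degree $3$ and even socle degree are singled out in \cite{KSV} as cases in which the problem is open.

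We show that the answer can be negative, and we determine where it changes.

\begin{Main Theorem}
There is an integer $e_0$ with the following property. Let $k$ be an algebraically closed field of characteristic zero, and let $R$ be a generic level $k$-algebra of embedding dimension $e$, socle degree $s$ and type $c$.
\begin{enumerate}[\quad\rm(1)]
\item If $s=2$, $e\ge e_0$ and $c\le e^2/16$, then $R$ is good if and only if $c<e$.
\item If $s=3$, $e\ge e_0$ and $c\le e/16$, then $R$ is good if and only if $c=1$.
\item If $s\ge 4$ and $e\ge 2cs$, then $R$ is good.
\end{enumerate}
\end{Main Theorem}

Here ``generic'' refers to a non-empty Zariski open set. The new statements are the ``only if'' parts of (1) and (2), and part (3) for even $s$. The latter holds in every characteristic. In both (1) and (2), the ring is bad exactly when its Hilbert series takes a positive value at $-1$.

\begin{Corollary}
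Fix $s\ge 2$ and $c\ge 1$. In characteristic zero and for all large $e$, a generic level algebra of embedding dimension $e$, socle degree $s$ and type $c$ is bad if $s=3$ and $c\ge 2$, and it is good in all other cases.
\end{Corollary}

The value of $e_0$ given by our proof is very large, but bad behavior starts early. We also show that a very general algebra with Hilbert series $(1+az)(1+bz)$ is bad for all $a,b\ge 2$. The smallest of these has length $9$.

The positive results quoted above all come from Golod homomorphisms. Conca, Iyengar, Nguyen and R\"omer \cite[Corollary 3.13]{CINR} gave a numerical obstruction to the existence of a Golod homomorphism from a complete intersection onto a Koszul algebra. The absence of such a map is not by itself a proof that a ring is bad. For that one needs infinitely many modules with computable Poincar\'e series, over a ring whose equations have no special form.

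We obtain these modules from the graded Lie algebra $L$ generated by $\Ext^1_R(k,k)$. We construct finitely generated subalgebras of $L$ of arbitrarily large finite codimension, and they give rise to series with poles of unbounded order at $z=1$. Finite generation is controlled by a condition on the Clifford algebras of the quadrics that vanish in $R$. The codimension is made large by means of the Golod--Shafarevich inequality. The resulting criterion, Theorem \ref{criterion}, involves finitely many conditions, and this is why it holds on a Zariski open set.

Section 1 relates Poincar\'e series to subalgebras of $L$, and Section 2 proves the criterion. Its two hypotheses are verified for generic algebras of socle degree $2$ and $3$ in Sections 3 and 4. Section 5 treats even socle degree, and Section 6 assembles the proof of the Main Theorem and lists the cases that remain open. The last section contains the examples of small length.

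\section{Poincar\'e series and the quadratic dual}

Throughout, $k$ is an algebraically closed field. It has characteristic zero, except in Section 5. We set $Q=k[x_1,\dots,x_e]$ and $V=Q_1$, and $R=Q/I$ denotes an Artinian graded algebra with $I_1=0$. Ranks, duals $(-)^*$ and unadorned tensor products are taken over $k$. We write $HS_Y(z)$ for the Hilbert series of a graded vector space $Y$, and we set $\beta_{i,j}=\rank\Tor_i^Q(R,k)_j$.

\begin{chunk}\label{generic}
{\it Generic level algebras.}
For $F=(F_1,\dots,F_c)\in(Q_s^*)^c$ define an ideal $I$ by
$$
I_j=\{g\in Q_j\mid F_u(gQ_{s-j})=0\text{ for all }u\}\quad\text{for $j\le s$,}
$$
and $I_j=Q_j$ for $j>s$. When $F_1,\dots,F_c$ are linearly independent, $Q/I$ is level of socle degree $s$ and type $c$, and every such algebra arises in this way. A property holds for a {\it generic} level algebra if it holds for all $F$ in a non-empty Zariski open subset of $(Q_s^*)^c$. By \cite[Theorem 3.4]{BL}, see also \cite{FL}, a generic level algebra is compressed:
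$$
\rank R_j=\min\{\rank Q_j,\ c\cdot\rank Q_{s-j}\}\quad\text{for all $j$.}
$$
\end{chunk}

\begin{chunk}\label{dual}
{\it The quadratic dual.}
Multiplication in $R$ identifies $R_j^*$ with a space of symmetric tensors in $(V^*)^{\otimes j}$. In particular, $R_2^*=I_2^\perp\subseteq Q_2^*$. Let $A$ be the tensor algebra of $V^*$ modulo the ideal generated by $R_2^*$. It is the enveloping algebra $U(L)$ of a graded Lie superalgebra $L$, in which parity is the degree modulo $2$. The algebra $L$ is generated by $L_1=V^*$, and $L_2=Q_2^*/R_2^*=I_2^*$.

Let $T$ be a graded subalgebra of $L$ and set $d_j=\rank(L_j/T_j)$. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is free over $U(T)$ and
\begin{equation}\label{PBW}
HS_{A\otimes_{U(T)}k}(z)=\frac{\prod_{j\text{ odd}}(1+z^j)^{d_j}}{\prod_{j\text{ even}}(1-z^j)^{d_j}}\,.
\end{equation}
We call $\sum_{j\text{ even}}d_j$ the {\it even codimension} of $T$. When $T$ has finite codimension, this number is the order of the pole of \eqref{PBW} at $z=1$.
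\end{chunk}

\begin{chunk}\label{complex}
For a left $A$-module $Y$ consider the complex, in homological degrees $3,2,1,0$,
$$
C(Y):\qquad R_3^*\otimes Y\to R_2^*\otimes Y\to V^*\otimes Y\to Y\,,
$$
whose differential lets the last tensor factor of $R_j^*$ act on $Y$. One has $\HH_0C(A)=k$ and $\HH_1C(A)=0$, by the definition of $A$. Thus $C(A)$ extends to a free resolution of the right $A$-module $k$ by adding summands in degrees at least $3$. It follows that $\Tor_1^A(k,Y)=\HH_1C(Y)$, and that $\Tor_2^A(k,Y)$ is a quotient of $\HH_2C(Y)$.
\end{chunk}

The passage from $A$-modules to $R$-modules in the next proof follows Roos \cite[\S 3]{Roos}; see also \cite[\S 2]{AIS}.

\begin{proposition}\label{poles}
Suppose that $L$ has graded subalgebras $T$ of finite codimension, and of arbitrarily large even codimension, for which the $A$-module $A\otimes_{U(T)}k$ is finitely presented. Then $R$ is bad.
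\end{proposition}

\begin{proof}
By L\"ofwall \cite{Low}, $A$ is the subalgebra of $E=\Ext_R(k,k)$ generated by $E^1$. It is a Hopf subalgebra, so $E$ is a free right $A$-module by \cite{MM}. Set $G(z)=\Po^R_k(z)/HS_A(z)$. For each finitely generated graded $A$-module $Y$, the Hilbert series of $E\otimes_AY$ is then $G(z)HS_Y(z)$.

Suppose first that $Y$ has a linear presentation
$$
A(-1)\otimes M_1^*\xrightarrow{\ \delta\ }A\otimes M_0^*\to Y\to 0\,,
$$
where $M_0$ and $M_1$ are vector spaces of finite ranks $m_0$ and $m_1$. The map $\delta$ is given by a linear map $M_1^*\to V^*\otimes M_0^*$, whose transpose makes $M=M_0\oplus M_1$ into a graded $R$-module. Apply $\Ext_R(-,k)$ to the exact sequence $0\to M_1\to M\to M_0\to 0$. Up to sign, the connecting map is $E\otimes_A\delta$, and its cokernel is $E\otimes_AY$. Counting ranks in the long exact sequence, we get
\begin{equation}\label{PM}
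z\Po^R_M(z)=(1+z)G(z)HS_Y(z)+(m_1z-m_0)\Po^R_k(z)\,.
\end{equation}

Assume that $R$ is good, with denominator $d(z)$, and set $f(z)=(1+z)d(z)G(z)$. By \eqref{PM}, the series $f(z)HS_Y(z)$ is a polynomial. The case $Y=k$ shows that $f(z)$ is a non-zero polynomial.

Now let $Y$ be any non-negatively graded $A$-module that has a finite presentation in degrees at most $n$. Its truncation $Y_{\ge n}$ is generated in degree $n$. In the exact sequence
$$
\Tor_2^A(k,Y/Y_{\ge n})\to\Tor_1^A(k,Y_{\ge n})\to\Tor_1^A(k,Y)
$$
the outer terms vanish in degrees above $n+1$; for the left one, use \ref{complex}. Hence $Y_{\ge n}$ has a linear presentation, up to a shift, and $f(z)HS_Y(z)$ is again a polynomial. The order of the pole of $HS_Y(z)$ at $z=1$ is therefore bounded independently of $Y$. In view of \eqref{PBW}, this contradicts the hypothesis.
\end{proof}

\section{A criterion for a ring to be bad}

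In this section we construct subalgebras as in Proposition \ref{poles}. They are ideals of the Lie algebra $S=L_{\ge 2}$.

\begin{chunk}\label{clifford}
{\it Clifford algebras.}
We regard $q\in Q_2$ as a symmetric bilinear form on $V^*$. Its Clifford algebra $\Cl(q)$ is generated by $V^*$, subject to the relations $\xi\eta+\eta\xi=2q(\xi,\eta)$. It has rank $2^e$, and these algebras form a vector bundle over $Q_2$. A symmetric tensor $\tau\in Q_2^*$ maps to the scalar $\tau(q)$ in $\Cl(q)$. Thus $\Cl(q)$ is a quotient of $A$ when $q\in I_2$.

For $q\in I_2=L_2^*$, let $k_q$ be the $S$-module of rank one on which $L_2$ acts through $q$ and $L_{\ge 3}$ acts as zero. On $\Cl(q)$ the space $L_2$ acts by the scalars given by $q$, and hence $L_{\ge3}$ acts as zero. We get a surjective map of $A$-modules
\begin{equation}\label{induced}
A\otimes_{U(S)}k_q\longrightarrow\Cl(q)\,.
\end{equation}
It is bijective, because both sides have rank $2^e$.

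The algebra $\Cl(0)$ is the exterior algebra on $V^*$, and $C(\Cl(0))$ is dual to the Koszul complex of $R/R_{\ge4}$. Since $\Tor^{U(S)}(k,k)=\Tor^A(k,A\otimes_{U(S)}k)$, we obtain from \ref{complex}:
\begin{equation}\label{relations}
\rank\Tor_2^{U(S)}(k,k)_{i+2}\le\beta_{i,i+2}\quad\text{for all $i$.}
\end{equation}
\end{chunk}

\begin{definition}
A quadric $q\in I_2$ is {\it resonant} if $\HH_1C(\Cl(q))\ne 0$.
\end{definition}

The name is borrowed from the theory of resonance varieties. The idea of detecting finite generation of a kernel by means of characters goes back, for abelian quotients, to Bieri, Neumann and Strebel \cite{BNS}; for the version with resonance, see Papadima and Suciu \cite{PS}. The next lemma allows us to pass from abelian to nilpotent quotients. It depends on the characteristic being zero.

\begin{lemma}\label{trace}
Let $N$ be a Lie algebra of finite rank, graded in positive even degrees, and let $X$ be a finitely generated graded right $U(N)$-module. If $X/X[N,N]$ has finite rank, then so does $X$.
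\end{lemma}

\begin{proof}
We use induction on $\rank\,[N,N]$, the case $[N,N]=0$ being trivial. Let $u$ be a non-zero homogeneous element of highest degree in $[N,N]$. It is central. The induction hypothesis, applied to $N/ku$, shows that $X/Xu$ has finite rank. Hence $X$ is finitely generated over the polynomial ring $k[u]$.

The $N$-module $X/X(u-1)$ then has finite rank, and $u$ acts on it as the identity. As $u$ is a sum of commutators, its trace is zero. Thus $X/X(u-1)=0$. It follows that $X$ is a finitely generated torsion module over $k[u]$, so it has finite rank over $k$.
\end{proof}

\begin{proposition}\label{fp}
Let $P\subseteq I_2$ be a subspace that contains no non-zero resonant quadric. Let $N$ be a graded quotient of $S$ of finite rank. Assume that $N$ is generated by $N_2$, and that $L_2\to N_2$ is the restriction map $I_2^*\to P^*$. Then the $A$-module $Y=A\otimes_{U(S)}U(N)$ is finitely presented.
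\end{proposition}

\begin{proof}
The $A$-module $Y$ is cyclic, so it suffices to show that $X=\HH_1C(Y)$ has finite rank. As a right $U(N)$-module, $Y$ is free on $2^e$ generators. Thus $C=C(Y)$ is a complex of finitely generated free modules over the Noetherian ring $U(N)$, with $\HH_0(C)=k$. In particular, $X$ is finitely generated over $U(N)$.

Set $B=U(N/[N,N])=\Sym(P^*)$; this is the coordinate ring of the affine space $P$. By \eqref{induced}, the fiber of the complex $C\otimes_{U(N)}B$ at a point $q\in P$ is $C(\Cl(q))$. For $q\ne0$ the fiber is exact in degree $1$, and hence so is the localization at $q$. The finitely generated $B$-module $\HH_1(C\otimes_{U(N)}B)$ is therefore supported at the origin, and it has finite rank over $k$.

The K\"unneth spectral sequence gives an exact sequence
$$
\Tor_2^{U(N)}(k,B)\to X\otimes_{U(N)}B\to\HH_1(C\otimes_{U(N)}B)\,.
$$
Its first term is the Lie algebra homology $\HH_2([N,N],k)$, which has finite rank. Hence $X/X[N,N]$ has finite rank, and Lemma \ref{trace} applies.
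\end{proof}

\begin{theorem}\label{criterion}
Let $r$ be a positive integer, and assume the following:
\begin{enumerate}[\quad\rm(a)]
\item some subspace $P\subseteq I_2$ of rank $r$ contains no non-zero resonant quadric;
\item some real number $z$ with $0<z<1$ satisfies
$$
1-rz^2+\sum_{i\text{ \rm even}}\beta_{i,i+2}\,z^{i+2}<0\,.
$$
\end{enumerate}
Then $R$ is bad.
\end{theorem}

\begin{proof}
Choose a minimal set of homogeneous generators of $S$ that includes a basis of $P^\perp\subseteq L_2$. Let $\fg$ be the quotient of $S$ by the ideal generated by $P^\perp$ and by the chosen generators of degree at least $3$. Then $\fg$ is generated by $\fg_2=P^*$, so it lies in even degrees.

The generators of $S$ minimally generate $U(S)$. By \eqref{relations}, the corresponding minimal presentation of $U(S)$ has at most $\beta_{i,i+2}$ relations of degree $i+2$. We get a presentation of $U(\fg)$ by setting the discarded generators equal to zero. This leaves $r$ generators of degree $2$, and the relations of odd degree become trivial. The Golod--Shafarevich inequality \cite{GS}, see also \cite[\S 3.5]{Uf}, gives the coefficientwise inequality
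$$
HS_{U(\fg)}(z)\cdot\Big(1-rz^2+\sum_{i\text{ even}}\beta_{i,i+2}\,z^{i+2}\Big)\succcurlyeq 1\,.
$$
If $\fg$ had finite rank, then $HS_{U(\fg)}(z)$ would converge for $0<z<1$, contradicting (b). Hence $\fg$ has infinite rank.

For $n\ge2$ set $N=\fg/\fg_{>n}$ and $T=\Ker(S\to N)$. The subalgebra $T$ has finite codimension in $L$, and its even codimension is $\rank N$, which tends to infinity with $n$. The module $A\otimes_{U(T)}k=A\otimes_{U(S)}U(N)$ is finitely presented by Proposition \ref{fp}. Now apply Proposition \ref{poles}.
\end{proof}

\section{Resonance in generic level algebras}

We now verify hypothesis (a) of Theorem \ref{criterion}, by a dimension count. The count cannot be made on $\Cl(q)$ itself, whose rank is exponential in $e$. We therefore degenerate $q$ to a quadric of fixed rank.

\begin{chunk}\label{spinors}
Let $q$ be a quadric of odd rank $\rho\ge3$. Let $W\subseteq V^*$ be its radical, and let $\xi_1,\dots,\xi_\rho$ be orthonormal vectors in $V^*$. The algebra $\Cl(q)$ has two simple modules. If $\Sigma$ is one of them, then $W\Sigma=0$, the rank of $\Sigma$ is $D=2^{(\rho-1)/2}$, and $\Sigma$ remains simple over the subalgebra generated by the products $\xi_i\xi_j$. The dual of a simple module is again one, with $V^*$ acting by the transposed operators.

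For a linear map $w\colon V^*\to\Sigma$, let
$$
\varphi_w\colon q^\perp\to\Sigma
$$
be the restriction to $q^\perp\subseteq Q_2^*$ of the map $\xi\otimes\eta\mapsto\xi w(\eta)$.
\end{chunk}

\begin{lemma}\label{expansion}
With the notation in {\rm\ref{spinors}}, assume $w\ne0$ and $w(\xi_1)=0$. Set $a=\rank w(W)$ and $b=\rank\varphi_w$. Then $b\ge(\rho-2)/4$, and either $b>a$ or $b=a=D$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $\varphi_w$. One has
\begin{equation}\label{orthogonal}
\xi w(\eta)+\eta w(\xi)\in B\quad\text{whenever}\quad q(\xi,\eta)=0\,.
\end{equation}
Taking $\xi=\xi_1$ gives $\xi_1w(V^*)\subseteq B$. As $\xi_1$ is invertible, $\Ker w$ has codimension at most $b$.

Choose $\eta$ with $w(\eta)\ne0$. The kernel of the map $\xi\mapsto\xi w(\eta)$ is totally isotropic, because $\xi^2=q(\xi,\xi)$. So this map has rank at least $\rho/2$. By \eqref{orthogonal}, it sends into $B$ those elements of $\Ker w$ that are orthogonal to $\eta$, and they form a subspace of codimension at most $b+1$ in $V^*$. Hence $b\ge\rho/2-b-1$, which is the first assertion.

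Set $U=w(W)$. By \eqref{orthogonal} we have $\xi_iU\subseteq B$ for each $i$, so $b\ge a$. If $b=a$, then $U\ne0$ and $\xi_iU=B$ for each $i$. Thus $\xi_i\xi_jU=\xi_i^2U=U$ for all $i$ and $j$, and this forces $U=\Sigma$.
\end{proof}

\begin{chunk}\label{range}
For the rest of this section and in the next one, we assume that
$$
s=2\ \text{ and }\ e\le c\le e^2/16,\qquad\text{or}\qquad s=3\ \text{ and }\ 2\le c\le e/16\,.
$$
Set $h=c$ in the first case and $h=ce$ in the second. By \ref{generic}, a generic level algebra has $\rank R_2=h\le e^2/16$, and so $\rank I_2\ge7e^2/16$.
\end{chunk}

\begin{proposition}\label{nonresonant}
Let $K$ be a positive integer. In the situation of {\rm\ref{range}}, set
$$
\kappa=K(c-e+1)\ \text{ if $s=2$}\qquad\text{and}\qquad\kappa=Kce\ \text{ if $s=3$.}
$$
If $e$ exceeds a bound that depends only on $K$, then a generic level algebra satisfies hypothesis {\rm(a)} of Theorem {\rm\ref{criterion}} with $r=\min\{\kappa,\lceil7e^2/16\rceil\}$.
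\end{proposition}

\begin{proof}
Fix an odd integer $\rho\ge16K+2$. Set $D=2^{(\rho-1)/2}$ and $D'=\rho D+D^2$. Consider
$$
\mathcal X=\{(F,q)\in(Q_s^*)^c\times Q_2\mid q\ne0\text{ and }F_u(qQ_{s-2})=0\text{ for all }u\}\,.
$$
This is a vector bundle over $Q_2\smallsetminus\{0\}$, so it is irreducible. For every $F$, the space $I_2^\perp$ is the image of the map $(Q_{s-2})^c\to Q_2^*$ that sends $(g_u)$ to $\sum_uF_u(g_u\cdot-)$. We get a complex of vector bundles on $\mathcal X$:
$$
(Q_{s-2})^c\otimes\Cl(q)\to V^*\otimes\Cl(q)\to\Cl(q)\,.
$$
The set $\mathcal Z$ of points at which it is not exact is closed. It is stable under $\operatorname{GL}(V)$ and under scaling $F$ or $q$. When $I_1=0$, the quadric $q$ is resonant if and only if $(F,q)\in\mathcal Z$. We write $\mathcal Z_q\subseteq\mathcal X_q$ for the fibers over $q$.
\medskip

\noindent{\it Claim.} If $q$ has rank $\rho$ and $e$ is large, then $\mathcal Z_q$ has codimension at least $\kappa$ in $\mathcal X_q$.

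Let $F\in\mathcal Z_q$. The complex remains non-exact when $\Cl(q)$ is replaced by a suitable composition factor. Let $\Sigma$ be the dual of this factor. Dualizing the complex, we find a linear map $w\colon V^*\to\Sigma$ that satisfies $I_2^\perp\subseteq\Ker\varphi_w$ and is not of the form $\xi\mapsto\xi v$ with $v\in\Sigma$. After subtracting the map $\xi\mapsto\xi\xi_1w(\xi_1)$, we may assume $w(\xi_1)=0$ and $w\ne0$.

Fix $\Sigma$ and the integers $a$, $b$ of Lemma \ref{expansion}; note that $4K\le b\le D$. The maps $w$ with these invariants form a constructible set of dimension at most $ae+D'$. Indeed, the values $w(\xi_i)$ account for at most $\rho D$ parameters, the subspace $w(W)$ for at most $D^2$, and the map $W\to w(W)$ for at most $ae$. The dimension is also at most $(e-1)D$.

For a given $w$, the space $J=(\Ker\varphi_w)^\perp\subseteq Q_2$ has rank $b+1$ and contains $q$. The condition $I_2^\perp\subseteq\Ker\varphi_w$ says that $F_u(JQ_{s-2})=0$ for all $u$.

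Assume $s=2$. The condition then defines a subspace of codimension $cb$ in $\mathcal X_q$. If $b>a$, the union of these subspaces has codimension at least
$$
cb-(b-1)e-D'=(c-e)b+e-D'\,,
$$
which is at least $\kappa$ when $e\ge D'+K$. If $b=a=D$, the union has codimension at least $cD-(e-1)D\ge\kappa$.

Assume $s=3$. Two distinct monomials of degree $2$ have at most one common multiple of degree $3$. Passing to initial terms, we get $\rank(JQ_1)\ge(b+1)e-\binom{b+1}2$. Since $\rank(qQ_1)=e$, the condition defines a subspace of codimension at least $c(be-D^2)$ in $\mathcal X_q$. As $c\ge2$, the union of these subspaces has codimension at least
$$
c(be-D^2)-be-D'\ge2Kce-cD^2-D'\,,
$$
which is at least $\kappa$ when $e\ge D^2+D'$. The claim is proved.
\medskip

Since $\mathcal Z$ is a closed cone in the vector bundle $\mathcal X$, the function $q\mapsto\dim\mathcal Z_q$ is upper semicontinuous. The closure of the orbit of a quadric of rank at least $\rho$ contains one of rank $\rho$. So the bound in the claim holds for all quadrics of rank at least $\rho$. The other quadrics form a set of dimension at most $\rho e$, whose codimension in $Q_2$ is at least $7e^2/16$ when $e\ge16\rho$. Hence $\mathcal Z$ has codimension at least $r$ in $\mathcal X$.

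The projection $\mathcal X\to(Q_s^*)^c$ is dominant, and its fiber over $F$ is $I_2\smallsetminus\{0\}$. For generic $F$, the resonant quadrics together with $0$ therefore form a closed cone of codimension at least $r$ in $I_2$. A general subspace of rank $r$ meets this cone only in $0$.
\end{proof}

\section{Linear syzygies}

Hypothesis (b) of Theorem \ref{criterion} will follow from the vanishing of $\beta_{i,i+2}$ for small $i$. We prove this vanishing by specialization. The assumptions are those of \ref{range}. We write $\Lambda^i$ for the $i$th exterior power of $V$, and $\dd$ for the Koszul differential.

\begin{lemma}\label{N2}
If $s=2$, then a generic level algebra has $\beta_{i,i+2}=0$ for all $i\le e^2/(16c)$.
\end{lemma}

\begin{proof}
Set $p=\lfloor e^2/(16c)\rfloor$, so that $1\le p\le e/16$. Each $F\in(Q_2^*)^c$ defines a product $V\times V\to k^c$. We need $\dd\colon V\otimes\Lambda^{i+1}\to k^c\otimes\Lambda^i$ to be surjective for $i\le p$. This is an open condition, so it is enough to find one $F$ that satisfies it.

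Divide the variables into $2p$ blocks, each with at least $m=\lfloor e/(2p)\rfloor$ elements. One has $p\binom{m+1}2\ge e^2/(16p)\ge c$. Let products of variables from different blocks be zero, and send the remaining quadratic monomials to vectors in general linear position in $k^c$. The products formed inside any $p$ of the blocks then span $k^c$.

A monomial $\omega\in\Lambda^i$ with $i\le p$ avoids at least $p$ blocks. If $x$ and $y$ are variables in one of these blocks, then $\dd(x\otimes y\wedge\omega)=xy\otimes\omega$. Hence $k^c\otimes\omega$ lies in the image of $\dd$.
\end{proof}

\begin{lemma}\label{N3}
If $s=3$, then a generic level algebra has $\beta_{i,i+2}=0$ for all $i\le\frac1{700}\sqrt{e/c}$.
\end{lemma}

\begin{proof}
Set $p=\lfloor\frac1{700}\sqrt{e/c}\rfloor$. As $\beta_{0,2}=0$, we may assume $1\le i\le p$. Each $F\in(Q_3^*)^c$ defines a product $V\times V\to(V^*)^c$ by $xy=(F_u(xy\cdot-))_u$. Evaluation gives a product $V\times(V^*)^c\to k^c$. Together they define a complex
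\begin{equation}\label{strand}
V\otimes\Lambda^{i+1}\xrightarrow{\ \dd\ }(V^*)^c\otimes\Lambda^i\longrightarrow k^c\otimes\Lambda^{i-1}\,,
\end{equation}
whose second map is surjective. When $Q/I$ is compressed, this is part of its Koszul complex, and the homology has rank $\beta_{i,i+2}$. By semicontinuity, it suffices to find one $F$ for which the cokernel of $\dd$ has rank at most $c\binom e{i-1}$.
\medskip

\noindent{\it A system of triples.} Choose a prime $\ell$ with $\frac12\sqrt{e/(3c)}<\ell\le\sqrt{e/(3c)}$; then $\ell>200p$. In the plane $\mathbb F_\ell^2$ set $\pi(t)=(t,t^2)$. A {\it triple} is a set of the form
$$
\{f,\ f+\pi(t),\ f+3\pi(t)\}\quad\text{with $f\in\mathbb F_\ell^2$ and $t\ne0$.}
$$
Two distinct points are {\it adjacent} if they lie in a triple. Their difference is then $\nu\pi(t)$ with $\nu\in\{\pm1,\pm2,\pm3\}$. This vector determines $t$ and $\nu$, so the triple is unique.

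For a point $f$ and $t\ne0$, we use the two triples $\{f,g,g'\}$ given by
$$
(g,g')=(f+\pi(t),\,f+3\pi(t))\qquad\text{and}\qquad(g,g')=(f-\pi(t),\,f+2\pi(t))\,.
$$
We call them the {\it forward} and the {\it backward step} from $f$ to $g$. Let $\Omega$ be a set of at most $p$ points. A step is {\it admissible} for $\Omega$ if $g\notin\Omega$ and $g'$ is adjacent to no point of $\Omega\smallsetminus\{f\}$.

For fixed non-zero $\nu$, $\nu'$ and a fixed vector $v\ne0$, the equation $\nu\pi(t)-\nu'\pi(t')=v$ has at most two solutions: eliminating $t'$ leaves a non-zero polynomial in $t$ of degree at most $2$. So each point of $\Omega$ excludes at most $13$ values of $t$ in each direction. Since $1+13p\le\ell/10$, from every point there are at least $0.9\ell$ admissible steps in each direction.
\medskip

\noindent{\it The forms.} Divide the variables into blocks indexed by the points $f\in\mathbb F_\ell^2$, each with $m$ or $m+1$ elements, where $m=\lfloor e/\ell^2\rfloor\ge3c$. Let $V_f$ be the span of the block $f$. Let $F_u$ vanish on every cubic monomial whose three blocks do not form a triple. On $V_f\otimes V_g\otimes V_{g'}$, for each triple, take $F_1,\dots,F_c$ general. Then $V_gV_{g'}\subseteq(V_f^*)^c$, and the product of two blocks is zero unless they are adjacent. We claim that, for each ordering of a triple:
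\begin{enumerate}[\quad\rm(i)]
\item the product $V_{g'}\otimes V_g\to(V_f^*)^c$ is surjective;
\item the image of the map
\begin{align*}
V_{g'}\otimes V_g\otimes V_f&\to(V_f^*\otimes V_f)^c\oplus(V_g^*\otimes V_g)^c\\
x\otimes y\otimes y'&\mapsto(xy\otimes y',\,-xy'\otimes y)
\end{align*}
is the kernel of the map to $k^c$ that adds the traces of the two components.
\end{enumerate}
Both conditions are open, so one example suffices. Choose three linear maps $V_f\to V_g^*$ that form a quiver representation with only scalar endomorphisms. For equal ranks, take the identity and two generators of a matrix algebra. For ranks differing by one, take an indecomposable Kronecker pencil and the zero map. Define $F_u$ by these three bilinear forms and three coordinates of $V_{g'}$, using disjoint sets of coordinates for different $u$. The three maps have no common kernel, which gives (i). A linear functional that vanishes on the image in (ii) is a $c$-tuple of endomorphisms of the representation. It is therefore a $c$-tuple of scalars, and this gives (ii).
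\medskip

\noindent{\it The cokernel.} The {\it support} of an exterior monomial is the set of points whose blocks it involves. For a monomial $\omega\in\Lambda^{i-1}$ and a point $f$ outside its support, let $E(f,\omega)$ be the image of $(V_f^*)^c\otimes V_f\wedge\omega$ in the cokernel of $\dd$.

These subspaces span the cokernel. Indeed, let $\omega'\in\Lambda^i$ be a monomial and let $f$ be any point. Take a step from $f$ that is admissible for the support of $\omega'$. For $x\in V_{g'}$ and $y\in V_g$, the boundary $\dd(x\otimes y\wedge\omega')$ is the sum of $xy\otimes\omega'$ and of terms in spaces $(V_g^*)^c\otimes V_g\wedge\omega$, with $\omega$ dividing $\omega'$. By (i), the image of $(V_f^*)^c\otimes\omega'$ lies in the sum of the spaces $E(g,\omega)$.

Now fix $\omega$, with support $\Omega$. Let $f\notin\Omega$, and take a step from $f$ to $g$ that is admissible for $\Omega$. For $x\in V_{g'}$, $y\in V_g$ and $y'\in V_f$ we have
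$$
\dd(x\otimes y\wedge y'\wedge\omega)=xy\otimes y'\wedge\omega-xy'\otimes y\wedge\omega\,.
$$
By (ii), the spaces $E(f,\omega)$ and $E(g,\omega)$ are equal and have rank at most $c$.

A forward step followed by a backward step leads from $f$ to $f+\pi(t)-\pi(t')$. Distinct pairs $(t,t')$ with $t\ne t'$ lead to distinct points. Thus two admissible steps reach at least $0.9\ell(0.9\ell-1)>\ell^2/2$ points. Any two points outside $\Omega$ therefore reach a common point, so $E(f,\omega)$ does not depend on $f$. The cokernel of $\dd$ has thus rank at most $c\binom e{i-1}$, as required.
\end{proof}

\section{Even socle degree}

In this section $k$ has arbitrary characteristic and $s=2a$ with $a\ge2$. We write $K^R=R\otimes\Lambda$ for the Koszul complex of $R$, and $Z_j$ for the space of cycles in $R_a\otimes\Lambda^j$.

In \cite{RS} and \cite{KSV}, the socle is expressed as the set of multiples of one Koszul cycle of homological degree $1$, and this leads to a Golod homomorphism from a hypersurface. As pointed out in \cite{KSV}, such a cycle need not exist when $s$ is even. We use instead a cycle of homological degree close to $e/2$. The proof below adapts \cite[Lemma 1.2]{RS} and Levin's argument for rationality, cf.\ \cite[Proposition 5.18]{AKM}; it belongs to the circle of ideas of Avramov's generalized Golod rings \cite{Avr94}.

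\begin{proposition}\label{cycle}
Let $R$ be level of socle degree $s$ and type $c$, with $I_a=0$ and $\rank R_{s-1}=ce$. Suppose that $vZ_{e-i}=R_s\otimes\Lambda^e$ for some odd integer $i$ and some $v\in Z_i$. Then there is a polynomial $d_R(z)$ such that $d_R(z)\Po^R_M(z)$ is a polynomial for every finitely generated $R$-module $M$, and $d_R(z)\Po^R_k(z)=(1+z)^e$.
\end{proposition}

\begin{proof}
Let $\mathcal A=K^R\langle T\rangle$ be the DG algebra obtained by adjoining a divided power variable $T$ of degree $i+1$ with $\dd T=v$. Note that $v$ is not a boundary in $K^R$, since it has a non-zero multiple in $\HH_e(K^R)$.
\medskip

\noindent{\it Claim 1.} Each class in $\HH_{\ge1}(\mathcal A)$ has a representative in $R_{\ge a}\mathcal A$.

Let $y=\sum_{j,d}y_{j,d}T^{(j)}$ be a cycle of positive homological degree, with $y_{j,d}\in R_d\otimes\Lambda$. Then
$$
\dd y_{j,d}=0\ \text{ for $d\le a-2$}\qquad\text{and}\qquad\dd y_{j,a-1}=\pm y_{j+1,0}\,v\,.
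$$
Since $a\ge2$, the first equation shows that each $y_{j,0}$ is a scalar. The second one gives $y_{j,0}=0$ for $j\ge1$, and $y_{0,0}=0$ for degree reasons. Hence each $y_{j,d}$ with $1\le d<a$ is a cycle. As $I_a=0$, it is a cycle in the Koszul complex of $Q$, so $y_{j,d}=\dd u_{j,d}$ for some $u_{j,d}$. The cycle $y-\dd\big(\sum u_{j,d}T^{(j)}\big)$ lies in $R_{\ge a}\mathcal A$.
\medskip

\noindent{\it Claim 2.} $R_s\mathcal A\subseteq\dd(R_{\ge a}\mathcal A)$.

Let $\sigma\in R_s$ and let $\omega$ be an exterior monomial. Suppose that some variable $x_l$ does not occur in $\omega$. The map $R_{s-1}\to V^*\otimes R_s$ is injective because $R$ is level, so it is bijective. Choose $y\in R_{s-1}$ with $x_ly=\sigma$ and $x_ny=0$ for $n\ne l$. Since $yv=0$, the element $(\sigma\otimes\omega)T^{(j)}$ is the boundary of $(y\otimes x_l\wedge\omega)T^{(j)}$. If instead $\omega\in\Lambda^e$, write $\sigma\otimes\omega=vw$ with $w\in Z_{e-i}$. Then $(\sigma\otimes\omega)T^{(j)}=\dd(T^{(j+1)}w)$.
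\medskip

A product of two elements of $R_{\ge a}\mathcal A$ lies in $R_s\mathcal A$. The two claims therefore allow one to define inductively a trivial Massey operation on $\mathcal A$ with values in $R_{\ge a}\mathcal A$, in the sense of \cite[1.1]{RS}. Let $W$ be the graded vector space $\HH_{\ge1}(\mathcal A)$ with degrees raised by one. By \cite[Proposition 1]{Gu}, the Massey operation makes
$$
\mathcal Y=\bigoplus_{n\ge0}\mathcal A\otimes W^{\otimes n}
$$
into a minimal free resolution of $k$ over $R$, which fits into an exact sequence of complexes of free modules
\begin{equation}\label{golod}
0\to\mathcal A\to\mathcal Y\to\mathcal Y\otimes W\to0\,.
\end{equation}
Let $N$ be the kernel of $\HH(M\otimes_R\mathcal A)\to\Tor^R(M,k)$. Tensoring \eqref{golod} with $M$ and counting ranks in homology gives
\begin{equation}\label{levin}
\big(1-HS_W(z)\big)\Po^R_M(z)=HS_{\HH(M\otimes_R\mathcal A)}(z)-(1+z)HS_N(z)\,.
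\end{equation}

Let $\chi\colon\mathcal A\to\mathcal A$ be the $K^R$-linear chain map with $\chi(T^{(j)})=T^{(j-1)}$. It is surjective with kernel $K^R$, so its kernel on $\HH(M\otimes_R\mathcal A)$ has finite rank. Hence the graded dual of any $\chi$-stable graded subspace of $\HH(M\otimes_R\mathcal A)$ is finitely generated over $k[\chi]$. The Hilbert series of such a subspace becomes a polynomial when multiplied by $1-z^{i+1}$.

We check that $N$ is $\chi$-stable. The composite of $\chi$ with the augmentation $\mathcal A\to k$ extends to an $R$-linear map $\mathcal Y\to k$. This is a chain map because $\mathcal Y$ is minimal, so it lifts to a chain map $\chi'\colon\mathcal Y\to\mathcal Y$. The two maps $\mathcal A\to\mathcal Y$ given by $\chi$ and $\chi'$ agree after composition with the quasi-isomorphism $\mathcal Y\to k$. They are therefore homotopic, and so $\chi(N)\subseteq N$.

Set $d_R(z)=(1-z^{i+1})(1-HS_W(z))$. The case $M=R$ of the preceding discussion shows that this is a polynomial. By \eqref{levin}, so is $d_R(z)\Po^R_M(z)$. The formula for $\Po^R_k(z)$ is read off from $\mathcal Y$.
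\end{proof}

\begin{theorem}\label{even}
If $s\ge4$ is even and $e\ge2cs$, then a generic level algebra of embedding dimension $e$, socle degree $s$ and type $c$ is good.
\end{theorem}

\begin{proof}
By \ref{generic} we have $I_a=0$ and $\rank R_{s-1}=ce$. It remains to find the cycle $v$ of Proposition \ref{cycle}.

We may assume that, for every non-zero $\lambda\in k^c$, the functional $F_\lambda=\sum\lambda_uF_u$ defines a bilinear form on $Q_a$ of corank at most $c-1$. This condition on $F$ is open, because $\mathbb P^{c-1}$ is complete. For an example, set $n=\rank Q_a$ and choose points $p_1,\dots,p_n\in k^e$ that impose independent conditions on $Q_a$. Choose linear forms $l_1,\dots,l_n$ on $k^c$ in general linear position, and define $F_\lambda(g)=\sum_jl_j(\lambda)g(p_j)$.

Set $X_j=Q_a\otimes\Lambda^j$ and $B_j=\dd(Q_{a-1}\otimes\Lambda^{j+1})\subseteq X_j$. Exactness of the Koszul complex of $Q$ gives
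$$
\rank B_j=\binom{e+a-1}{a+j}\binom{a+j-1}{j}=\frac{a(e-j)}{e(a+j)}\rank X_j\,.
$$
Choose an odd $i$ with $|i-e/2|\le1$, and set $x=\rank X_i=\rank X_{e-i}$. For $j\in\{i,e-i\}$ we have $e-j\le a+j$, so $\rank B_j\le ax/e\le x/(4c)$.

Identify $\Lambda^e$ with $k$. An element $w\in X_j$ is a cycle of $K^R$ if and only if $F_u(\dd w\cdot y)=0$ for all $u$ and all $y\in Q_{a-1}\otimes\Lambda^{e-j+1}$. Since $wy=0$, we have $\dd w\cdot y=\pm w\cdot\dd y$. Thus $Z_j$ is cut out by the conditions $F_u(wB_{e-j})=0$. It has codimension at most $x/4$ in $X_j$ for $j\in\{i,e-i\}$.

For $\lambda\ne0$, the pairing $X_i\times X_{e-i}\to k$ defined by $F_\lambda$ has corank at most $(c-1)\binom ei$. The elements $v\in X_i$ with $F_\lambda(vZ_{e-i})=0$ for some $\lambda\ne0$ therefore form a set of dimension at most
$$
\frac x4+(c-1)\binom ei+c-1<\frac{3x}4\le\rank Z_i\,.
$$
The strict inequality holds because $x\ge e\binom ei\ge8c\binom ei$. Choose $v\in Z_i$ outside this set. The $F_\lambda$ are all the linear functionals on $R_s$, so $vZ_{e-i}=R_s\otimes\Lambda^e$.
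\end{proof}

\section{The main results}

We return to characteristic zero and combine the results of Sections 2--4.

\begin{theorem}\label{bad}
There is an integer $e_0$ such that, for all $e\ge e_0$, a generic level algebra of embedding dimension $e$, socle degree $s$ and type $c$ is bad in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $s=2$ and $e\le c\le e^2/16$;
\item $s=3$ and $2\le c\le e/16$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{nonresonant} with $K=2^{26}$. It gives hypothesis (a) of Theorem \ref{criterion}, with $r=\min\{\kappa,\lceil7e^2/16\rceil\}$. We verify hypothesis (b). With $h$ as in \ref{range}, we have $\beta_{0,2}=0$ and $\beta_{i,i+2}\le h\binom ei$ for all $i$.

Suppose first that $r\ge7e^2/16$, and take $z=2/e$. Then $rz^2\ge7/4$ and $hz^2\le1/4$. The expression in (b) is at most
$$
1-\frac74+\frac14\sum_{j\ge1}\frac{2^{2j}}{(2j)!}=\frac{\cosh(2)-4}4<0\,.
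$$

Otherwise $r=\kappa$, and we take $z=\sqrt{2/\kappa}$. Let $p$ be the integer part of the bound in Lemma \ref{N2} if $s=2$, and of the bound in Lemma \ref{N3} if $s=3$. It suffices to prove
\begin{equation}\label{estimates}
6ez\le p+1\qquad\text{and}\qquad hz^2<2^p\,.
\end{equation}
Indeed, the first inequality gives $\binom eiz^i\le(3ez/i)^i\le2^{-i}$ for $i>p$. Since $\beta_{i,i+2}=0$ for $i\le p$, the expression in (b) is then at most $1-2+hz^22^{-p}<0$.

Let $s=2$. We have $\kappa\ge K$ in all cases, and $\kappa\ge Kc/2$ when $c\ge2e$. Hence $\kappa\ge2^{15}c^2/e^2$, that is, $z\le e/(128c)$. It follows that
$$
6ez\le\frac{e^2}{16c}<p+1\qquad\text{and}\qquad hz^2\le\frac{e^2}{2^{14}c}<p+1\le2^p\,.
$$

Let $s=3$. Then $z=\sqrt{2/(Kce)}$, so
$$
6ez=6\sqrt{2/K}\,\sqrt{e/c}\le\tfrac1{700}\sqrt{e/c}<p+1\qquad\text{and}\qquad hz^2=2/K<1\,.
$$
Thus \eqref{estimates} holds in both cases, and Theorem \ref{criterion} shows that $R$ is bad.
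\end{proof}

\begin{proof}[Proof of the Main Theorem]
The ``only if'' parts of (1) and (2) are Theorem \ref{bad}. When $s=2$ and $c<e$, a generic algebra has a linear form $x$ with $x^2=0$ and $xR_1=R_2$ by \cite[Theorem 10]{Conca}, so it is good by \cite[Theorem 1.1]{AIS}. When $s=3$ and $c=1$, a generic algebra is good by \cite[Claim 6.5]{CRV} and \cite[Corollary 4.5]{HS}; see \cite[\S 5]{RS}. Part (3) is Theorem \ref{even} for even $s$. For odd $s\ge5$, it follows from \ref{generic} and the main theorem of \cite{KSV}, by which every compressed level algebra of such socle degree is good.
\end{proof}

The Corollary stated in the introduction follows by fixing $s$ and $c$ and letting $e$ grow.

\begin{remark}
The algebras in Theorem \ref{bad} admit no Golod homomorphism from a complete intersection, and they are not generalized Golod, since either property would make them good by \cite{Avr94}.
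\end{remark}

\begin{remark}
We have shown that there is no common denominator; we have not produced an irrational Poincar\'e series. If the algebra $R$ in Theorem \ref{bad} is Koszul, then $G(z)=1$ in \eqref{PM}. The modules we construct then have rational Poincar\'e series, with poles of unbounded order at $z=1$. By Fr\"oberg and L\"ofwall \cite[Theorem 7.1]{FLo}, this applies when $s=2$ and the coefficients of the defining quadrics are algebraically independent. We do not know whether all modules over these rings have rational Poincar\'e series.
\end{remark}

\begin{remark}
The lower bounds on $c$ in Theorem \ref{bad} are sharp. The upper bounds on $c$ in the Main Theorem come from the method, and larger types are not covered by it. The next section gives bad algebras of socle degree $2$ with $c$ as large as $e^2/4$. We have not treated algebras whose socle lies in more than one degree.
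\end{remark}

\section{Examples of small length}

For certain Hilbert series, the subalgebras needed in Proposition \ref{poles} can be found directly, with no restriction on the size of $e$. The construction deforms the Lie algebra analogue of a fiber product of two free groups, cf.\ \cite{BR}. In this section $k$ is uncountable. A property holds for a {\it very general} level algebra if it holds on a countable intersection of non-empty Zariski open subsets of $(Q_s^*)^c$.

\begin{proposition}
Let $2\le a\le b$. A very general level algebra with Hilbert series $(1+az)(1+bz)$ is bad. In particular, this holds for the Hilbert series $1+4z+4z^2$.
\end{proposition}

\begin{proof}
Let $\ff(n)$ be the free Lie superalgebra on $n$ generators of degree $1$. The algebra
$$
R^0=k[x_1,\dots,x_a]/(x_1,\dots,x_a)^2\otimes k[y_1,\dots,y_b]/(y_1,\dots,y_b)^2
$$
belongs to the family, and its Lie algebra is $L^0=\ff(a)\times\ff(b)$. Fix a subspace $\Theta\subseteq V^*$ of rank $b$ that projects onto both $\ff(a)_1$ and $\ff(b)_1$. Bracketing with each factor separately gives $[\Theta,L^0_j]=L^0_{j+1}$ for all $j\ge1$. For each $j$ this is an open condition on the relations. A very general algebra therefore satisfies
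\begin{equation}\label{theta}
[\Theta,L_j]=L_{j+1}\quad\text{for all $j\ge1$.}
\end{equation}
By semicontinuity it also satisfies $HS_A(z)\preccurlyeq(1-az)^{-1}(1-bz)^{-1}$. The reverse inequality is that of Golod and Shafarevich. In view of \eqref{PBW}, we get
$$
\rank L_j=\rank\ff(a)_j+\rank\ff(b)_j\quad\text{for all $j$.}
$$

Let $T$ be the subalgebra of $L$ generated by $\Theta$ and $L_n$. The module $A\otimes_{U(T)}k=A/(A\Theta+AL_n)$ is finitely presented. By \eqref{theta}, $T$ contains $L_{\ge n}$, so it has finite codimension. For $j<n$ we have $\rank T_j\le\rank\ff(b)_j$, and hence
$$
\rank(L_j/T_j)\ge\rank\ff(a)_j\ge1\,.
$$
The even codimension of $T$ thus tends to infinity with $n$, and Proposition \ref{poles} shows that $R$ is bad.
\end{proof}

\end{document}
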